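\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rs}{\mathfrak{H}(\Sigma_n)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tow}{\mathbf{T}}
\newcommand{\cotens}{\mathbin{\square}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short construction of the Hecke monoid action on rational modules
for a quantum Borel subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Santana and Yudin that the Hecke monoid
acts on the rational modules for the negative Borel subgroup of a two-parameter
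quantum general linear group, on its polynomial modules, and on the modules for
the quantised Borel--Schur algebra. Coherence is deduced from the universal
property of induction. The proof needs neither a coherent presentation of the
monoid nor derived functors.
\end{abstract}

\section{Introduction}

Functors that satisfy the relations of a monoid up to isomorphism do not yet
define an action on a category: the isomorphisms must also be coherent. The usual
way to ensure this is to determine the relations among the relations of the
monoid, and then to verify them. For braid monoids this method is developed by
Deligne~\cite{deligne} and by Gaussent, Guiraud and Malbos~\cite{ggm}.

For the Hecke monoid $\rs$, the natural functors are the analogues $F_i$ of the
Demazure operators. The functor $F_i$ induces a module from a Borel subgroup to the
$i$th minimal parabolic subgroup and restricts it back. For reductive groups, the
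braid relations between the $F_i$ go back to Cline, Parshall and Scott~\cite{cps}.
Arkhipov and Kanstrup~\cite{ak} studied the derived functors as idempotent
comonads, without asking for coherence. A coherent action was obtained by Santana
and Yudin~\cite{sy}, in the setting of the quantum group
$\mathrm{GL}_{\alpha,\beta}(n,\K)$. Their result is the following.

\begin{theorem}\label{main}
Let $\K$ be a field and let $\alpha$, $\beta$ be non-zero elements of $\K$.
\begin{enumerate}[i)]
\item There is an action of $\rs$ on the category of rational modules for the
negative Borel subgroup of $\mathrm{GL}_{\alpha,\beta}(n,\K)$ in which the $i$th
generator acts by $F_i$.
\item The natural isomorphisms $\tau_{ij}$ of \cite{sy} are those determined by
this action, and together with the $F_i$ they form a preaction.
\item The action restricts to the polynomial modules, and gives an action on
$S^-_{\alpha,\beta}(n,r)$-Mod for every $r$.
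\end{enumerate}
\end{theorem}

The proof in \cite{sy} checks ten families of diagrams, which define a preaction.
It then appeals to Yudin's coherent presentation of $\rs$, established in a separate
paper by means of decreasing diagrams~\cite{yudin}. The braid isomorphisms are
obtained from long exact sequences and Donkin's results on derived
induction~\cite{donkin}, after a change of parameters.

In this article we replace both parts of that argument. First, we show that
coherence is automatic for coreflections that satisfy the braid relations. The
iterated coreflections of an object form a diagram on the weak order of $\Sigma_n$,
which we call a tower. A tower is determined by its base, and $\rs$ acts on towers
strictly, by changing the index. Secondly, we obtain the braid relations by writing
a quantum matrix algebra as the tensor product of its rows. Induction changes only
one row, so the tensor identity reduces the problem to a single computation for a
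minimal parabolic subgroup. The same computation shows that polynomial modules are
preserved. Beyond the basic properties of $\mathrm{GL}_{\alpha,\beta}(n,\K)$, we
quote only standard facts on the weak order and on induced comodules.

Several ideas are borrowed. The use of the algebras $A(b)$, the plan of enlarging
$b$ one entry at a time, and the use of a reflection to handle the second braid
word come from \cite{sy}. The statements of Propositions~\ref{basis}, \ref{hopf},
\ref{step} and \ref{braid} are essentially found there, and we prove them here
independently. Passing to an equivalent category with a strict action is a
familiar device, and our induction on descents is modelled on the usual proof of
the Matsumoto--Tits theorem.

The article has the following structure. Section~\ref{sec:hecke} contains the
coherence theorem, and Section~\ref{sec:ind} recalls what we need on induction.
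In Section~\ref{sec:quant} we study the quantum parabolic subgroups. The three
parts of Theorem~\ref{main} are proved in Sections~\ref{sec:action},
\ref{sec:pre} and \ref{sec:schur}.

\section{Actions of Hecke monoids by coreflections}\label{sec:hecke}

Write $s_i=(i,i+1)$, let $e$ be the identity of $\Sigma_n$, and let $\ell$ be the
length function. We regard $\rs$ as the set $\Sigma_n$ with the associative product
$*$ for which $s_i*w$ is the longer of $w$ and $s_iw$. An \emph{action} of $\rs$ on a
category $\cat$ consists of endofunctors $F_w$, with $F_e=\mathrm{Id}$, and natural
isomorphisms $\lambda_{v,w}\colon F_vF_w\to F_{v*w}$, such that $\lambda_{e,w}$ and
$\lambda_{w,e}$ are identities and
\begin{equation}\label{assoc}
\lambda_{x*v,w}\circ\lambda_{x,v}F_w=\lambda_{x,v*w}\circ F_x\lambda_{v,w}.
\end{equation}

We use the left weak order: $v\le w$ if $\ell(w)=\ell(wv^{-1})+\ell(v)$ or,
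equivalently, if $w=x*v$ for some $x$. By the second description, right
multiplication in $\rs$ preserves the order. Put $D(w)=\{\,i\mid \ell(s_iw)<\ell(w)\,\}$.
Every $v<w$ satisfies $v\le s_iw$ for some $i\in D(w)$.

For $J\subseteq\{1,\dots,n-1\}$, let $\Sigma_J$ be the subgroup generated by the $s_j$
with $j\in J$, and let $\sigma_J$ be its longest element. If
$\emptyset\ne J\subseteq D(w)$, then $w^J:=\sigma_Jw$ has length $\ell(w)-\ell(\sigma_J)$
(see \cite[Section~3.2]{bb}). It follows that
\begin{equation}\label{meet}
v\le w^J\iff v\le s_jw\ \text{ for all } j\in J.
\end{equation}
Indeed, lengths add in $s_jw=(s_j\sigma_J)w^J$, so $w^J\le s_jw$. Conversely, the
right-hand side implies $J\subseteq D(wv^{-1})$, and the length formula for $wv^{-1}$
gives $v\le w^J$.

Let $\cat_1,\dots,\cat_{n-1}$ be full subcategories of $\cat$, closed under
isomorphisms, and put $\cat_J=\bigcap_{j\in J}\cat_j$. A morphism $f\colon X\to M$ is a
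\emph{$J$-equivalence} if $\Hom(Y,f)$ is bijective for every $Y\in\cat_J$. If
moreover $X\in\cat_J$, it is a \emph{$J$-coreflection} of $M$. We write $i$ in place
of $\{i\}$. A composite of $j$-equivalences, for various $j\in J$, is a
$J$-equivalence. Any two $J$-coreflections of $M$ are isomorphic over $M$, by a
unique isomorphism.

For the rest of this section, assume that each object $M$ has an $i$-coreflection
$p_i\colon F_iM\to M$ for each $i$. Then $F_i$ is a functor and $p_i$ is natural.
Assume also that, for all $M$,
\begin{equation}\label{hyp}
F_iF_jM\in\cat_j\ \text{ if } |i-j|\ge2,\qquad
F_iF_jF_iM\in\cat_j\ \text{ if } |i-j|=1.
\end{equation}

A \emph{tower} is a contravariant functor $X$ from $(\Sigma_n,\le)$ to $\cat$ such that
\begin{equation}\label{tower}
X_{s_i*w}\to X_w\ \text{ is an $i$-coreflection for all $i$ and $w$.}
\end{equation}
When $s_i*w=w$, this only says that $X_w\in\cat_i$. So it is enough to require that
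$X_w\to X_{s_iw}$ be an $i$-coreflection for $i\in D(w)$. Morphisms of towers are
natural transformations. In a tower we have $X_w\in\cat_{D(w)}$. Also, by taking a
reduced word for $vu^{-1}$, we see that
\begin{equation}\label{coset}
X_v\to X_u\ \text{ is a $J$-equivalence if $u\le v$ and $vu^{-1}\in\Sigma_J$.}
\end{equation}

\begin{proposition}\label{towers}
\begin{enumerate}[i)]
\item For towers $X$ and $Y$, every morphism $f_e\colon X_e\to Y_e$ extends uniquely to
a morphism of towers.
\item For every $M\in\cat$ there is a tower $X$ with $X_e=M$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we use induction on length. Let $w\ne e$, and put $J=D(w)$ and $u=w^J$.

i) Since $X_w\in\cat_J$ and $Y_w\to Y_u$ is a $J$-equivalence, there is exactly one
$f_w\colon X_w\to Y_w$ compatible with $f_u$. For $j\in J$, the two resulting maps
$X_w\to Y_{s_jw}$ agree after composition with the $J$-equivalence $Y_{s_jw}\to Y_u$, so
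they are equal. Hence $f_w$ is compatible with $f_v$ for every $v<w$.

ii) Suppose that the tower has been defined on all elements shorter than $w$. For
$j\in J$ put $Z_j=F_jX_{s_jw}$. By \eqref{coset}, the composite
$Z_j\to X_{s_jw}\to X_u$ is a $J$-equivalence. Let $k\in J$ be different from $j$, and
put $y=w^{\{j,k\}}$. Descend from $s_jw$ to $y$ along the reduced word of
$\sigma_{\{j,k\}}$ that begins with $s_j$. This shows that $Z_j\cong F_jF_kX_y$ if
$|j-k|\ge2$, and $Z_j\cong F_jF_kF_jX_y$ if $|j-k|=1$. By \eqref{hyp}, we get
$Z_j\in\cat_k$. Thus all the maps $Z_j\to X_u$ are $J$-coreflections, and so the $Z_j$
are canonically isomorphic over $X_u$.

Put $X_w=Z_{\min J}$. We obtain $j$-coreflections $q_j\colon X_w\to X_{s_jw}$, $j\in J$,
whose composites to $X_u$ coincide. Given $v<w$, choose $j\in J$ with $v\le s_jw$, and
define $X_w\to X_v$ as $q_j$ followed by $X_{s_jw}\to X_v$. Suppose that $k\neq j$ is
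another choice, and put $y=w^{\{j,k\}}$. Then $v\le y$ and $u\le y$, by \eqref{meet}.
The maps $X_w\to X_y$ defined by $q_j$ and $q_k$ agree after composition with the
$J$-equivalence $X_y\to X_u$, so they are equal. Hence $X_w\to X_v$ does not depend on
$j$. Functoriality follows, since for $v'\le v<w$ the same $j$ can be used for $v$ and
$v'$.
\end{proof}

Denote the tower just constructed by $\tow(M)$. By part i), $\tow$ is a functor.
Define
\[
F_wM=\tow(M)_w,
\]
and let $p_w\colon F_wM\to M$ be the map in the tower. By construction,
$F_w=F_jF_{s_jw}$ for $j=\min D(w)$. In particular $F_{s_i}=F_i$ and $p_{s_i}=p_i$.

\begin{theorem}\label{coherence}
The functors $F_w$ are part of an action $(F,\lambda)$ of $\rs$ on $\cat$, which
satisfies $p_{v*w}\circ\lambda_{v,w}=p_w\circ p_vF_w$.
\end{theorem}

\begin{proof}
For a tower $X$, define its shift $X[w]$ by $X[w]_v=X_{v*w}$. This is a functor, as
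right multiplication preserves the order, and it satisfies \eqref{tower}, as $*$ is
associative. Moreover $X[e]=X$ and $X[w][v]=X[v*w]$.

The towers $\tow(F_wM)$ and $\tow(M)[w]$ have the same object at $e$. By
Proposition~\ref{towers}, the identity of this object extends to a unique
isomorphism
\[
\Lambda_w(M)\colon\tow(F_wM)\to\tow(M)[w],
\]
and uniqueness makes it natural in $M$. Let $\lambda_{v,w}\colon F_vF_wM\to F_{v*w}M$ be
its component at $v$. Then $\lambda_{e,w}$ and $\lambda_{v,e}$ are identities. The
formula for $p_{v*w}$ holds because $\Lambda_w(M)$ is a morphism of towers. Finally,
\[
\Lambda_w(M)[v]\circ\Lambda_v(F_wM)\qquad\text{and}\qquad
\Lambda_{v*w}(M)\circ\tow(\lambda_{v,w})
\]
are morphisms $\tow(F_vF_wM)\to\tow(M)[v*w]$, and both have component $\lambda_{v,w}$ at
$e$. So they are equal, and their components at $x$ are the two sides of
\eqref{assoc}.
\end{proof}

\section{Cotensor product and the tensor identity}\label{sec:ind}

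Comodules are right comodules unless otherwise stated. Let $\pi\colon H\to B$ be a
homomorphism of Hopf algebras over $\K$. For a right $B$-comodule $M$ and a left
$B$-comodule $N$, the cotensor product $M\cotens N$ is the subspace of $M\otimes N$ on
which the two coactions $M\otimes N\to M\otimes B\otimes N$ agree. It is associative on
bicomodules, and commutes with direct sums and directed unions. The coaction gives
an isomorphism $N\to B\cotens N$ (see \cite{takeuchi77}).

The induced comodule $\Ind M=M\cotens H$ comes with the $B$-homomorphism
$p=\id\otimes\varepsilon\colon\Ind M\to M$. For an $H$-comodule $X$, Frobenius reciprocity
says that composition with $p$ is a bijection $\Hom_H(X,\Ind M)\to\Hom_B(X,M)$. Its
inverse sends $f$ to
\[
\hat f\colon x\mapsto\sum f(x_{(0)})\otimes x_{(1)}.
\]
We call $f$ \emph{universal} if $\hat f$ is bijective. Direct summands and directed
unions of universal maps are universal.

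The tensor identity \cite[Proposition~1.3]{donkin} says that, for an $H$-comodule $N$,
the map
\[
\phi\colon N\otimes\Ind M\to\Ind(N\otimes M),\qquad
z\otimes m\otimes h\mapsto\sum z_{(0)}\otimes m\otimes z_{(1)}h,
\]
is bijective. The inverse is given by the same formula with $S(z_{(1)})$ in place of
$z_{(1)}$, where $S$ is the antipode.

\begin{proposition}\label{univ}
\begin{enumerate}[i)]
\item If $f$ is universal and $N$ is an $H$-comodule, then $\id_N\otimes f$ is universal.
\item Suppose that the identity of the trivial comodule $\K$ is universal. Then so is
the identity of every $H$-comodule. Moreover, $p\colon\Ind M\to M$ is a coreflection
onto the full subcategory of $B$-comodules that are restrictions of $H$-comodules.
\end{enumerate}
\end{proposition}

\begin{proof}
Part i) follows from $\widehat{\id_N\otimes f}=\phi\circ(\id_N\otimes\hat f)$. Taking
$f=\id_\K$ gives the first claim of ii). By reciprocity, this claim implies
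$\Hom_H(X,N)=\Hom_B(X,N)$ for all $H$-comodules $X$ and $N$. Therefore $p$ induces a
bijection $\Hom_B(X,\Ind M)=\Hom_H(X,\Ind M)\to\Hom_B(X,M)$.
\end{proof}

\section{Quantum parabolic subgroups}\label{sec:quant}

The algebra $A(n)=A_{\alpha,\beta}(n)$ has generators $c_{ij}$, $1\le i,j\le n$, subject
to the following relations, in which $i<j$ and $r<s$ whenever both letters occur:
\begin{equation}\label{rel}
\begin{aligned}
c_{is}c_{ir}&=\alpha\, c_{ir}c_{is},&\qquad
c_{jr}c_{is}&=\alpha^{-1}\beta\, c_{is}c_{jr},\\
c_{jr}c_{ir}&=\beta\, c_{ir}c_{jr},&
c_{js}c_{ir}&=c_{ir}c_{js}+(\beta-\alpha^{-1})c_{is}c_{jr}.
\end{aligned}
\end{equation}
We use the following basic facts, for which see \cite{takeuchi90,dpw}. The monomials
$c^\omega=c_{11}^{\omega_{11}}c_{12}^{\omega_{12}}\cdots c_{nn}^{\omega_{nn}}$,
$\omega\in M_n(\N)$, form a basis of $A(n)$. The formulas
$\Delta(c_{ij})=\sum_kc_{ik}\otimes c_{kj}$ and $\varepsilon(c_{ij})=\delta_{ij}$ make $A(n)$
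a bialgebra. The quantum determinant
\begin{equation}\label{det}
d=\sum_{w\in\Sigma_n}(-\alpha)^{-\ell(w)}c_{1,w(1)}\cdots c_{n,w(n)}
=\sum_{w\in\Sigma_n}(-\beta)^{-\ell(w)}c_{w(1),1}\cdots c_{w(n),n}
\end{equation}
is group-like, and $c_{ij}d=(\alpha^{-1}\beta)^{i-j}dc_{ij}$. The localisation $A(n)_d$ is
a Hopf algebra, the coordinate algebra of $\mathrm{GL}_{\alpha,\beta}(n,\K)$. Its
antipode sends $c_{js}$ to a scalar multiple of $d^{-1}d_{sj}$, where $d_{sj}$ is the
quantum minor that omits row $s$ and column $j$.

A \emph{shape} is a sequence $b=(b_1\le\dots\le b_n)$ with $j\le b_j\le n$ for all $j$.
The generator $c_{js}$ is \emph{forbidden} for $b$ if $s>b_j$. Let $A(b)$ be the quotient
of $A(n)$ by the ideal generated by the forbidden generators. We keep the same
names for elements of $A(n)$ and for their images.

Order $M_n(\N)$ lexicographically, reading the entries row by row. This is a
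well-ordering compatible with addition. The \emph{leading exponent} of a non-zero
combination of monomials is the largest $\omega$ that occurs in it.

\begin{proposition}\label{basis}
The monomials without forbidden factors form a basis of $A(b)$. A product of
non-forbidden generators, in any order, in which $c_{js}$ occurs $\omega_{js}$ times,
has leading exponent $\omega$. In particular, leading exponents add under
multiplication, and $A(b)$ is a domain.
\end{proposition}

\begin{proof}
Straighten a word by means of \eqref{rel}. Each step puts two adjacent letters in
order, at the cost of a non-zero scalar. It may also produce an extra word, in
which $c_{ir},c_{js}$ are replaced by $c_{is},c_{jr}$, and this word has a smaller exponent
matrix. This proves the second claim in $A(n)$. If $c_{ir}$ or $c_{js}$ is forbidden,
then so is $c_{is}$, because $s>r$ and $b_i\le b_j$. Hence the ideal defining $A(b)$ is
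spanned by the monomials that have a forbidden factor, and all the claims follow.
\end{proof}

The monomial $c_{11}\cdots c_{nn}$ survives in $A(b)$, so $d\ne0$ there. Thus $A(b)$
embeds in the domain $A(b)_d=\bigcup_{k\ge0}d^{-k}A(b)$.

For $J\subseteq\{1,\dots,n-1\}$, let $b^J$ be the shape whose $k$th entry is the least
$m\ge k$ with $m\notin J$. Put $A[J]=A(b^J)$ and $P_J=A[J]_d$. In particular,
$b^\emptyset=\delta:=(1,\dots,n)$, and we write $B=P_\emptyset=A(\delta)_d$. The rational
modules for the negative Borel subgroup are, by definition, the $B$-comodules. The
algebra $A[i]$ has just one more generator than $A(\delta)$, namely $c_{i,i+1}$.

\begin{proposition}\label{hopf}
The algebra $P_J$ is a quotient Hopf algebra of $A(n)_d$. If no entry of the shape $b$
lies in $J$, then $\Delta$ induces a coaction $A(b)_d\to A(b)_d\otimes P_J$, which is an
algebra homomorphism.
\end{proposition}

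\begin{proof}
Let $c_{js}$ be forbidden for $b$, and put $m=b_j$. Since $m\notin J$, we have
\begin{equation}\label{block}
c_{kt}=0\ \text{ in $P_J$ whenever } k\le m<t.
\end{equation}
So each term $c_{jk}\otimes c_{ks}$ of $\Delta(c_{js})$ vanishes in $A(b)_d\otimes P_J$: the
first factor is zero if $k>m$, and the second if $k\le m$. Thus $\Delta$ descends.
Taking $b=b^J$, we see that $P_J$ is a quotient bialgebra. The minor $d_{sj}$ contains
all of the first $m$ rows but only $m-1$ of the first $m$ columns, because $j\le m<s$.
By \eqref{block}, each of its terms vanishes in $P_J$. So the antipode descends too.
\end{proof}

We now come to the computation for a minimal parabolic subgroup. Fix $i$, let
$\pi\colon P_i\to B$ be the projection, and let
$\gamma=(\pi\otimes\id)\Delta\colon P_i\to B\otimes P_i$ be the left coaction.

\begin{proposition}\label{rankone}
If $x\in P_i$ and $\gamma(x)\in A(\delta)\otimes P_i$, then $x\in A[i]$.
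\end{proposition}

\begin{proof}
Put $a=c_{ii}$ and $u=c_{i,i+1}$. In $A[i]$ we have $c_{ki}=c_{k,i+1}=0$ for $k<i$, and
$c_{is}=0$ for $s>i+1$. Hence
\[
\gamma(a)=a\otimes a,\qquad\gamma(u)=a\otimes u.
\]
By \eqref{rel}, it also follows that $u$ commutes with every generator up to a
non-zero scalar, and that $a$ commutes with $c_{kk}$ for $k<i$. So the kernel of
$A[i]\to A(\delta)$ is $uA[i]$. Further, if $\nu$ is the permutation matrix of $s_i$, then
\[
d=c_{11}\cdots c_{nn}-\alpha^{-1}c^\nu\equiv-\alpha^{-1}c^\nu\pmod{aA[i]}.
\]
Recall that $a$ commutes with $d$. We first show that, for $z\in A[i]$,
\begin{equation}\label{coprime}
dz\in aA[i]\ \Longrightarrow\ z\in aA[i].
\end{equation}
Otherwise, choose a counterexample $z$ with least leading exponent $\omega$. Then
$\omega_{ii}=0$, for if not we could lower $\omega$ by subtracting an element of $aA[i]$.
Now $c^\nu z$ lies in $aA[i]$, but its leading exponent $\nu+\omega$ has $(i,i)$ entry zero.
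This contradicts Proposition~\ref{basis}.

Grade $P_i$ and $B$ by giving degree $1$ to the generators in column $i+1$, and degree
$0$ to the others. The maps $\pi$ and $\gamma$ preserve degrees, if we grade
$B\otimes P_i$ by its second factor. So $Q=\gamma^{-1}(A(\delta)\otimes P_i)$ is a graded
subspace containing $A[i]$. Suppose that $Q\cap d^{-k}A[i]\not\subseteq A[i]$ for some $k$.
Degrees in $d^{-k}A[i]$ are bounded below, so we can choose a homogeneous
$x\in Q\cap d^{-k}A[i]$, not in $A[i]$, of least degree.

We have $\pi(x)=(\id\otimes\varepsilon)\gamma(x)\in A(\delta)$. After subtracting an element of
$A[i]$ of the same degree, we may assume that $\pi(x)=0$. Then $x=ux'$ with
$x'\in d^{-k}A[i]$, and
\[
(a\otimes u)\gamma(x')\in A(\delta)\otimes P_i.
\]
Multiplication by $u$ is injective on $P_i$, so $(a\otimes1)\gamma(x')$ also lies in
$A(\delta)\otimes P_i$. Therefore $ax'\in Q\cap d^{-k}A[i]$. This element has smaller degree
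than $x$, so it lies in $A[i]$. As $d^k(ax')=a(d^kx')\in aA[i]$, applying
\eqref{coprime} $k$ times gives $ax'\in aA[i]$. Thus $x'$, and hence $x$, lies in $A[i]$,
a contradiction.
\end{proof}

Let $R_m$ be the algebra with generators $y_1,\dots,y_m$ and relations
$y_sy_r=\alpha y_ry_s$ for $r<s$. By Proposition~\ref{basis}, row $l$ of $A(b)$ generates a
copy of $R_m$ with $m=b_l$. This copy is a subcomodule for the coaction in
Proposition~\ref{hopf}. Its coaction is multiplicative and is given by
$y_s\mapsto\sum_{k\le m}y_k\otimes c_{ks}$, so it depends only on $m$, and not on $b$ or $l$.

\begin{corollary}\label{row}
With respect to $P_i\to B$, the identity of $\K$ is universal, and so is the map
$R_{i+1}\to R_i$ that sends $y_{i+1}$ to zero.
\end{corollary}

\begin{proof}
The map $\gamma\colon P_i\to B\cotens P_i$ is bijective. By Proposition~\ref{rankone}, it
restricts to a bijection $A[i]\to A(\delta)\cotens P_i$. This says that the projection
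$A[i]\to A(\delta)$ is universal. Both algebras are $\N^n$-graded by the number of factors
from each row. The homogeneous components are subcomodules, and the projection
respects them. The two maps in the statement are therefore direct summands of the
projection: they are the part of degree zero and the part that involves only row
$i$.
\end{proof}

\section{The construction of the action}\label{sec:action}

Let $\cat$ be the category of $B$-comodules, and let $\cat_i$ be the full subcategory of
restrictions of $P_i$-comodules. Put $F_iM=M\cotens P_i$, regarded as a $B$-comodule. By
Corollary~\ref{row} and Proposition~\ref{univ}, the map
$p_i=\id\otimes\varepsilon\colon F_iM\to M$ is an $i$-coreflection. It remains to
check~\eqref{hyp}.

\begin{proposition}\label{step}
Let $i<n$, and let $b$ be a shape with exactly one entry $b_l$ equal to $i$. Let $b'$ be
obtained by changing this entry to $i+1$. Then $\Delta$ induces an isomorphism of
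$P_i$-comodules
\[
A(b')_d\to A(b)_d\cotens P_i.
\]
\end{proposition}

\begin{proof}
The sequence $b'$ is a shape with no entry equal to $i$, so $A(b')_d$ is a
$P_i$-comodule. We must show that the projection $A(b')_d\to A(b)_d$ is universal. For
$k\ge0$, consider the $P_i$-comodule
\[
N=\K d^{-k}\otimes\bigotimes_{j\ne l}R_{b_j}.
\]
Multiplying the rows, with row $l$ last, gives maps
\[
N\otimes R_{i+1}\to d^{-k}A(b'),\qquad N\otimes R_i\to d^{-k}A(b).
\]
They are homomorphisms of $P_i$-comodules and of $B$-comodules respectively, since the
coactions are multiplicative. They are bijective, since by Proposition~\ref{basis}
they are triangular on the monomial bases. They identify the projection
$d^{-k}A(b')\to d^{-k}A(b)$ with the tensor product of $\id_N$ and $R_{i+1}\to R_i$. This map
is universal, by Corollary~\ref{row} and Proposition~\ref{univ}. Now take the union
over $k$.
\end{proof}

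\begin{proposition}\label{braid}
Comultiplication induces isomorphisms of $B$-bicomodules
\[
P_{\{i,j\}}\to P_j\cotens P_i\quad\text{if } |i-j|\ge2,\qquad
P_{\{i,j\}}\to P_i\cotens P_j\cotens P_i\quad\text{if } |i-j|=1.
\]
\end{proposition}

\begin{proof}
These maps are bicomodule homomorphisms by coassociativity, so only bijectivity is
in question. The first is Proposition~\ref{step} for $b=b^{\{j\}}$. For
$P_{i+1}\cotens P_i\cotens P_{i+1}$, start from $b^{\{i+1\}}$ and apply Proposition~\ref{step}
twice, first with $i$ and then with $i+1$. The entries in positions $i$, $i+1$, $i+2$
change as follows:
\[
(i,\,i+2,\,i+2)\longrightarrow(i+1,\,i+2,\,i+2)\longrightarrow(i+2,\,i+2,\,i+2).
\]
The last shape is $b^{\{i,i+1\}}$, as required.

For the remaining case, define $\theta(c_{js})=c_{n+1-s,\,n+1-j}$. Reversing products and
applying $\theta$ turns \eqref{rel} into the relations of $A_{\beta,\alpha}(n)$. Indeed, the
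row and column relations are exchanged, the relation for $c_{jr}c_{is}$ goes to its
counterpart, and the last relation does so because
$(\beta-\alpha^{-1})\alpha\beta^{-1}=\alpha-\beta^{-1}$. Thus
$\theta\colon A_{\alpha,\beta}(n)\to A_{\beta,\alpha}(n)$ is an anti-isomorphism of algebras, and
visibly also of coalgebras. It exchanges the two expansions in \eqref{det}, so
$\theta(d)=d$. It therefore carries $P_J$ onto the algebra $P_{\{n-j\,\mid\, j\in J\}}$ for the
parameters $(\beta,\alpha)$.

Put $m=n-i-1$. Applying $\theta$ and reversing the tensor factors identifies
\[
P_{\{i,i+1\}}\to P_i\cotens P_{i+1}\cotens P_i\qquad\text{with}\qquad
P_{\{m,m+1\}}\to P_{m+1}\cotens P_m\cotens P_{m+1},
\]
where the second map is taken for $(\beta,\alpha)$. We have already shown that this map is
bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,i)]
By Proposition~\ref{braid}, each object in \eqref{hyp} is isomorphic to
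$M\cotens P_{\{i,j\}}$. This is the restriction of a $P_{\{i,j\}}$-comodule, so it lies in
$\cat_j$. Hence Theorem~\ref{coherence} applies.
\end{proof}

\section{The underlying preaction}\label{sec:pre}

We recall the natural isomorphisms of \cite{sy}. The map $P_i\to P_i\cotens P_i$ induced by
$\Delta$ is bijective, by Proposition~\ref{univ}. Its inverse gives
$\tau_{ii}\colon F_i^2\to F_i$. For $i<j$, Proposition~\ref{braid} provides two isomorphisms
with source $P_{\{i,j\}}$. Composing one with the inverse of the other gives
\[
\tau_{ij}\colon F_jF_i\to F_iF_j\quad(j\ge i+2),\qquad
\tau_{i,i+1}\colon F_{i+1}F_iF_{i+1}\to F_iF_{i+1}F_i.
\]
Each axiom of a preaction \cite[Section~2]{sy} equates two composites of maps
$\tau_{ij}^{\pm1}$, placed between products of the $F_k$. In every axiom, the common source
is $F_{i_1}\cdots F_{i_k}$ for a word such that
\begin{equation}\label{full}
s_{i_1}*\dots*s_{i_k}=\sigma_J,\qquad\text{where } J=\{i_1,\dots,i_k\},
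\end{equation}
and the common target involves only indices in $J$.

\begin{proof}[Proof of Theorem~\ref{main}\,ii)]
For any word with letters in $J$, the composite $F_{i_1}\cdots F_{i_k}M\to M$ of the maps
$p_j$ is a $J$-equivalence. If \eqref{full} holds, then its source is isomorphic to
$F_{\sigma_J}M$ and so lies in $\cat_J$. Consequently, there is at most one morphism over $M$
from such a source to the value at $M$ of any other word with letters in $J$.

The maps to $M$ are given by applying $\varepsilon$ to every factor $P_j$. So the $\tau_{ij}$
are morphisms over $M$, by the counit axiom, and by naturality the same holds for
the composites in the preaction axioms. Hence all these axioms hold. By
Theorem~\ref{coherence}, the isomorphisms $F_i^2\to F_i$ and the braid isomorphisms built
from $\lambda$ are also morphisms over $M$. Their sources satisfy \eqref{full}, so they
coincide with the $\tau_{ij}$.
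\end{proof}

\section{Polynomial modules and $S^-_{\alpha,\beta}(n,r)$-Mod}\label{sec:schur}

A $B$-comodule $M$ is \emph{polynomial} if its coaction takes values in
$M\otimes A(\delta)$. Let $A(\delta;r)$ and $A[i]_r$ be the components of total degree $r$ in
$A(\delta)$ and $A[i]$. The quantised Borel--Schur algebra $S^-_{\alpha,\beta}(n,r)$ is the dual
of the finite dimensional coalgebra $A(\delta;r)$. So its modules are the $B$-comodules
whose coaction takes values in $M\otimes A(\delta;r)$.

\begin{proof}[Proof of Theorem~\ref{main}\,iii)]
Both kinds of comodules form full subcategories of $\cat$, and each $F_w$ is a
composite of the $F_i$. It is therefore enough to show that $F_i$ preserves these
subcategories.

Let $M$ be polynomial, with coaction $\rho$. Take $\sum_km_k\otimes x_k\in F_iM$, with the $m_k$
linearly independent. The equation
\[
\sum_k\rho(m_k)\otimes x_k=\sum_km_k\otimes\gamma(x_k)
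\]
shows that $\gamma(x_k)\in A(\delta)\otimes P_i$. By Proposition~\ref{rankone}, we get
$x_k\in A[i]$. Thus $F_iM\subseteq M\otimes A[i]$, and so $F_iM$ is polynomial.

If $M$ is an $A(\delta;r)$-comodule, the same equation gives
$\gamma(x_k)\in A(\delta;r)\otimes P_i$. The map $\gamma$ is injective and sends $A[i]_t$ into
$A(\delta;t)\otimes A[i]_t$ for every $t$. Hence $x_k\in A[i]_r$, and $F_iM$ is an
$A(\delta;r)$-comodule.
\end{proof}

\end{document}
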